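\documentclass[12pt,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,mathtools}
\usepackage{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\sft}{\mathrm{S}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{Im}
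\newcommand{\step}[1]{\par\medskip\noindent\textbf{\textit{#1}}}

\begin{document}

\title[A zero measure dichotomy for metric tiling graphs]{A zero measure dichotomy\\ for metric tiling graphs with arbitrary tiles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Kirchhoff Laplacian on a chain of compact metric graphs, arranged according to a minimal subshift which satisfies Boshernitzan's condition. Band and Sofer proved that the spectrum has zero Lebesgue measure under combinatorial restrictions on the tiles and a generic condition on their edge lengths. We remove these assumptions and obtain a necessary and sufficient condition. Either the transfer matrices of the return words of some word commute, and the spectrum is that of a periodic graph, or the spectrum is a generalized Cantor set of zero measure, in both cases up to a discrete set. For two tiles in aperiodic order, the measure is zero exactly when the two transfer matrices do not commute. In this generality the Weyl functions do not determine the tiling, and we replace the Borg--Marchenko theorem by an arithmetic rigidity argument. A tile which is transparent at all energies shows that the commutative case includes graphs with no hidden periodicity.
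\end{abstract}

\maketitle

\section{Introduction and main results}

This paper determines when a metric graph, assembled from finitely many tiles along a sequence of low complexity, has spectrum of zero Lebesgue measure.

For Schr\"odinger operators on $\Z$ the answer is well understood. Following the work on Sturmian potentials \cite{BIST} and Kotani's theorem on potentials with finitely many values \cite{Kot89}, Damanik and Lenz \cite{DL} proved zero measure Cantor spectrum for every aperiodic minimal subshift satisfying Boshernitzan's condition. There are counterparts on the real line \cite{DFG,LSS} and on equilateral antitrees \cite{DFS}. See also \cite{ESS} for absence of absolutely continuous spectrum on radial trees.

The work closest to ours is that of Band and Sofer \cite{BS,Sof}, who treat chains of compact graphs without any symmetry. Their main theorem \cite[thm.~1.6]{BS} gives zero measure spectrum under an assumption on the tiles \cite[assumption~1.5]{BS}. Among other things, each tile must have a unique shortest edge at its left end, these edges must have pairwise different lengths, and at most one tile may have its two ends joined by a single edge. Equilateral families, for instance, are excluded. The assumption is used to prove a Borg--Marchenko theorem, which says that the Weyl functions determine the sequence of tiles.

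Here we allow arbitrary tiles. We prove that there is exactly one obstruction to zero measure spectrum, namely commutativity of the transfer matrices of return words, and that in its presence the spectrum consists of bands (Theorem~\ref{thm:main}). In particular, the spectrum is never a Cantor set of positive measure. For two tiles, and for a large class of subshifts on any alphabet, the criterion involves only the individual tiles (Corollary~\ref{cor:letters}). Commutativity plays a similar role for independent random point interactions \cite{DFHKS}, where the theory of random matrix products is available.

The difficulty is that the Borg--Marchenko theorem is false for general tiles. In Section~\ref{sec:example} we give two equilateral tiles, with different transfer matrices, such that all their arrangements have the same Weyl functions. We therefore do not try to recover the tiling. We follow two tilings with the same Weyl functions and measure how far they drift apart, by orders of vanishing at the zeros of the transmission coefficients. Since the Kirchhoff scattering amplitudes are rational, these orders can be compared by the classical scheme of transcendence theory: Siegel's lemma, the Schwarz lemma and a Liouville inequality. A count of words then shows that the drift is bounded, unless the transfer matrices commute.

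The remaining subsections contain the definitions and the main results. Section~\ref{sec:rigidity} proves the rigidity theorem which replaces the Borg--Marchenko theorem. Section~\ref{sec:dyn} identifies the spectrum with the zero set of the Lyapunov exponent. Section~\ref{sec:proof} supplies the required Kotani theory and completes the proofs, and Section~\ref{sec:example} presents the example.

\subsection{Quantum graphs}

In a metric graph each edge $e$ is an interval of length $\ell_e>0$. Loops, multiple edges and vertices of degree two are allowed. The \emph{Kirchhoff Laplacian} acts by $f\mapsto-f''$ on those $f\in\bigoplus_eH^2(0,\ell_e)$ which are continuous at every vertex and whose outgoing derivatives at every vertex sum to zero. It is self-adjoint and non-negative on all graphs considered below \cite{BK}.

We call a subset of $\R$ \emph{discrete} if it has no finite accumulation point. A \emph{generalized Cantor set} is a nonempty, closed, nowhere dense subset of $\R$ without isolated points. It may be unbounded.

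\subsection{Dynamics}

Let $\A$ be a finite alphabet and $\sft$ the left shift on $\A^\Z$. Throughout, $\Omega\subset\A^\Z$ is a minimal subshift in which every letter occurs. We write $\omega[i,j)=\omega(i)\cdots\omega(j-1)$. A word $w$ is \emph{legal} if it occurs in $\Omega$, and its cylinder is $V_w=\{\omega\in\Omega:\omega[0,|w|)=w\}$. A \emph{return word} of $w$ is a word $\omega[i,j)$, where $i<j$ are the starting positions of two consecutive occurrences of $w$ in some $\omega\in\Omega$. By minimality, every legal word occurs with bounded gaps and has finitely many return words.

We always assume \emph{Boshernitzan's condition}: for some ergodic probability measure $\mu$ on $\Omega$,
\begin{equation}\label{eq:B}
\limsup_{n\to\infty}\ n\cdot\min\{\mu(V_w):w\text{ legal},\ |w|=n\}>0 .
\end{equation}
Then $\Omega$ is uniquely ergodic (see \cite[sec.~2]{DL}). Moreover, for some $C$ and infinitely many $n$ there are at most $Cn$ legal words of length $n$. Sturmian subshifts and primitive substitution subshifts satisfy \eqref{eq:B}.

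\subsection{Tiling graphs}

We use the model of \cite{BS}. A \emph{tile} is a compact connected metric graph with two distinct marked vertices $v_1,v_2$, its \emph{terminals}. Fix a tile $T_a$ for each $a\in\A$. Given a word or a sequence, glue the second terminal of each tile to the first terminal of the next. A finite word $w$ gives a tile $T_w$. A sequence $\omega$ gives the \emph{tiling graph} $\Gamma_\omega$, whose Kirchhoff Laplacian is denoted by $H_\omega$.

Let $f$ be a continuous solution of $-f''=k^2f$ on $T_w$ which satisfies the Kirchhoff condition away from the terminals. Let $\partial f(v_1)$ be the sum of its derivatives pointing away from $v_1$, and $\partial f(v_2)$ the sum of its derivatives pointing towards $v_2$. Define amplitudes $\alpha_j,\beta_j$ and the \emph{transfer matrix} $M_w$ by
\begin{equation}\label{eq:transfer}
f(v_j)=\alpha_j+\beta_j,\qquad \partial f(v_j)=ik(\alpha_j-\beta_j),\qquad
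\binom{\alpha_1}{\beta_1}=M_w(k)\binom{\alpha_2}{\beta_2}.
\end{equation}
The matrix $M_w$ is meromorphic in $k$, has determinant one, and satisfies $M_{uv}=M_uM_v$.

Let $\BB\subset[0,\infty)$ consist of $0$, the eigenvalues of the tiles $T_a$ with Dirichlet conditions at both terminals, and the energies at which the off-diagonal entry of the Dirichlet-to-Neumann matrix of some $T_a$ vanishes. This entry is meromorphic, and by the maximum principle it is nonzero for $k^2\le0$. Hence $\BB$ is discrete. For $k>0$ with $k^2\notin\BB$, a solution on $T_a$ is uniquely determined by arbitrary data at either terminal.

\begin{defn}
The family $(\Gamma_\omega)_{\omega\in\Omega}$ is \emph{commutative} if there is a legal word $w$ such that $M_uM_v=M_vM_u$, identically in $k$, for all return words $u,v$ of $w$.
\end{defn}

\begin{thm}\label{thm:main}
Let $\Omega$ be a minimal subshift satisfying Boshernitzan's condition, and let $(T_a)_{a\in\A}$ be arbitrary tiles. Then $\sigma(H_\omega)=:\sigma(H_\Omega)$ does not depend on $\omega\in\Omega$, and the following holds.
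\begin{enumerate}
\item If the family is not commutative, then $\sigma(H_\Omega)$ has zero Lebesgue measure, so no $H_\omega$ has absolutely continuous spectrum. The isolated points of $\sigma(H_\Omega)$ form a set $F\subset\BB$ of eigenvalues, and $\sigma(H_\Omega)\setminus F$ is a generalized Cantor set.
\item If the family is commutative, then there is a word $u$ such that $\sigma(H_\Omega)$ agrees, up to a discrete set, with the band spectrum $\{k^2:k\in\R,\ |\tr M_u(k)|\le2\}$ of the periodic graph $\Gamma_{\cdots uuu\cdots}$. It contains an interval $[0,\varepsilon]$ with $\varepsilon>0$.
\end{enumerate}
\end{thm}

\begin{rem}
If $\Omega$ is aperiodic and the Weyl functions determine $\omega$, then the family is not commutative, by Lemma~\ref{lem:const} below. Thus the families in \cite[thm.~1.6]{BS} fall under case (1), by \cite[thm.~2.1]{BS}. We do not address the separate question of when $F$ is empty, which is studied in \cite[thm.~1.9]{BS}.
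\end{rem}

The \emph{extension graph} of a legal, possibly empty, word $w$ is the bipartite graph on the left and right extension letters of $w$, with an edge $(a,b)$ whenever $awb$ is legal. All extension graphs are connected for Sturmian and Arnoux--Rauzy subshifts and for codings of regular interval exchanges \cite{Tree}.

\begin{cor}\label{cor:letters}
In the setting of Theorem~\ref{thm:main}, suppose that either
\begin{enumerate}
\item $\Omega$ is aperiodic and $\A$ has two letters, or
\item all extension graphs of $\Omega$ are connected.
\end{enumerate}
Then $\sigma(H_\Omega)$ has zero Lebesgue measure if and only if $M_aM_b\not\equiv M_bM_a$ for some $a,b\in\A$.
\end{cor}

From now on, $c$ and $C$ denote positive constants which depend only on $\Omega$ and the tiles, and which may change from line to line.

\section{The reflection coefficients and a rigidity result}\label{sec:rigidity}

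In this section we introduce the reflection coefficients of the two halves of $\Gamma_\omega$. We then show that they can determine one another only if the family is commutative.

\subsection{The reflection coefficients and the rigidity theorem}

Let $V$ be the $\Q$-span of the edge lengths and $d=\dim V$. There are rationally independent $\gamma_1,\dots,\gamma_d>0$ such that $\ell_e=n_e\cdot\gamma$ with $n_e\in\{1,2,\dots\}^d$ for every edge $e$. To see this, write the inclusion $V\to\R$ as a positive combination of $d$ independent rational functionals close to it, and clear denominators. As in the torus approach of Barra and Gaspard \cite{BaGa}, we use the variables
\[
x=x(k)=(e^{ik\gamma_1},\dots,e^{ik\gamma_d}),\qquad e^{ik\ell_e}=x^{n_e}.
\]
Let $\DD$ be the open unit disc, $\TT$ its boundary, and $\CC_+$ the upper half-plane. The curve $x(\R+i)$ is dense in a $d$-dimensional torus centered at $0$. Hence a holomorphic function on $\DD^d$ is determined by its values on $x(\CC_+)$. We write $f(k)$ for $f(x(k))$.

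Attach a half-line to each terminal of $T_w$. The scattering matrix is defined by $(\beta_1,\alpha_2)^T=\Sigma_w(\alpha_1,\beta_2)^T$, and is given by the standard formula \cite{KS}
\begin{equation}\label{eq:Sigma}
\Sigma_w=\begin{pmatrix}r_w&t_w\\t_w&r'_w\end{pmatrix}=W_{00}+W_{01}X(I-W_{11}X)^{-1}W_{10}.
\end{equation}
Here $X=\diag(x^{n_e})$ acts on the directed edges of $T_w$. The orthogonal matrix $W$ consists of the vertex amplitudes $2/\deg v$ and $2/\deg v-1$, and is split into blocks according to half-lines and directed edges.

\begin{lem}\label{lem:scat}
For every nonempty word $w$ the following holds.
\begin{enumerate}
\item The entries of $\Sigma_w$ lie in $\Q(x)$ and are holomorphic on $\DD^d$, and $\|\Sigma_w\|<1$ there.
\item Their Taylor coefficients of total degree $j$ lie in $q^{-j-1}\Z$, where the positive integer $q$ does not depend on $w$.
\item $t_w\not\equiv0$, and $t_w$ is divisible by $x_1\cdots x_d$.
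\end{enumerate}
\end{lem}

\begin{proof}
Since $W$ is orthogonal and $\|X\|<1$, we have $\|\Sigma_w\|\le1$. The matrix $\Sigma_w(0)=W_{00}$ is diagonal with entries in $(-1,0]$, so the maximum principle gives (1). Expanding \eqref{eq:Sigma} in a geometric series gives the divisibility in (3). It also gives (2), because the vertex degrees are bounded. Finally, for $k=i$ the solution with $f(v_1)=1$ and $f(v_2)=0$ has $\alpha_2=-\beta_2\ne0$. If $t_w$ vanished, this would force $r'_w=-1$, contrary to (1).
\end{proof}

Solving for $(\alpha_1,\beta_1)$ gives
\begin{equation}\label{eq:M}
M_w=\frac1{t_w}\begin{pmatrix}1&-r'_w\\r_w&t_w^2-r_wr'_w\end{pmatrix},\qquad t_{uv}=\frac{t_ut_v}{1-r'_ur_v}.
\end{equation}
Let $G\subset SL(2,\Q(x))$ be the group generated by the $M_a$. Let $G_j\subset G$ be the set of products of at most $j$ matrices $M_w^{\pm1}$ with $w$ legal. Replacing $k$ by $-k$ exchanges $\alpha_j$ and $\beta_j$, so
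\begin{equation}\label{eq:sym}
g(x_1^{-1},\dots,x_d^{-1})=Jg(x)J,\qquad J=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad g\in G.
\end{equation}
In particular $\overline{g(k)}=Jg(k)J$ for real $k$, that is, $g(k)\in SU(1,1)$.

The matrix $M_w$ acts on the directions $(1,\zeta)^T$, and $M_w^{-1}$ on the directions $(\zeta,1)^T$, by the maps
\[
\Phi^+_w(\zeta)=r_w+\frac{t_w^2\zeta}{1-r'_w\zeta},\qquad \Phi^-_w(\zeta)=r'_w+\frac{t_w^2\zeta}{1-r_w\zeta}.
\]
For $x\in\DD^d$, the inequality $|\beta_1|^2+|\alpha_2|^2\le\|\Sigma_w\|^2(|\alpha_1|^2+|\beta_2|^2)$ shows that $|\Phi^\pm_w|\le\|\Sigma_w\|<1$ on $\overline\DD$. The maps $\Phi_a^\pm$ therefore contract the hyperbolic metric of $\DD$ uniformly, and the limits
\begin{equation}\label{eq:rpm}
r^+_\omega=\lim_{n\to\infty}\Phi^+_{\omega[0,n)}(\zeta),\qquad r^-_\omega=\lim_{n\to\infty}\Phi^-_{\omega[-n,0)}(\zeta)
\end{equation}
exist and do not depend on $\zeta$. The convergence is uniform in $\omega$ and $\zeta\in\overline\DD$, and locally uniform in $x$. Thus $r^\pm_\omega:\DD^d\to\DD$ are holomorphic and depend continuously on $\omega$. The Weyl functions of \cite{BS} are $m^\pm_\omega=ik(1-r^\pm_\omega)/(1+r^\pm_\omega)$.

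Set
\[
\psi^+_\omega=\binom1{r^+_\omega},\qquad\psi^-_\omega=\binom{r^-_\omega}1,\qquad B_\omega=\begin{pmatrix}1&r^-_\omega\\r^+_\omega&1\end{pmatrix}.
\]
For $n\ge0$ put $M(\omega,n)=M_{\omega[0,n)}$ and $M(\omega,-n)=M_{\omega[-n,0)}^{-1}$. Then for all $n\in\Z$,
\begin{equation}\label{eq:frame}
M(\omega,n)B_{\sft^n\omega}=B_\omega\diag\left(\frac1{\lambda(\omega,n)},\ \lambda(\omega,n)\frac{\det B_{\sft^n\omega}}{\det B_\omega}\right),
\end{equation}
where $\lambda$ is a multiplicative cocycle, and
\begin{equation}\label{eq:lambda}
\lambda(\omega,n)=\frac{t_w}{1-r'_wr^+_{\sft^n\omega}}\qquad\text{for }n\ge1,\ w=\omega[0,n).
\end{equation}

\begin{lem}\label{lem:const}
The transfer matrices of the return words of $w$ commute if and only if $r^+_\omega$ and $r^-_\omega$ do not depend on $\omega\in V_w$.
\end{lem}

\begin{proof}
If $B_\omega$ is constant on $V_w$, it diagonalizes all these matrices by \eqref{eq:frame}. Conversely, suppose that they commute. Each $\Phi_u^+$ has a unique fixed point in $\DD$, so this point is the same for all return words $u$, and likewise for $\Phi^-_u$. Both halves of any $\omega\in V_w$ are concatenations of return words, so \eqref{eq:rpm} gives the claim.
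\end{proof}

The goal of this section is the following result.

\begin{thm}[Rigidity]\label{thm:rigid}
Suppose that for all $\omega,\omega'\in\Omega$ and $g\in G$,
\begin{equation}\label{eq:oracle}
\det(\psi^-_\omega,g\psi^-_{\omega'})\equiv0\quad\Longleftrightarrow\quad\det(\psi^+_\omega,g\psi^+_{\omega'})\equiv0 .
\end{equation}
Then the family is commutative.
\end{thm}

We will see in Section~\ref{sec:proof} that \eqref{eq:oracle} holds whenever the spectrum has positive measure. The proof of Theorem~\ref{thm:rigid} takes up the rest of this section.

\subsection{The zeros of the transmission coefficients}

For a nonconstant irreducible $\pi\in\Z[x]$, taken up to sign, let $\ord_\pi f$ be the exponent of $\pi$ in $f\in\Q(x)$. The order of a matrix is the least order of its entries. Call $\pi$ \emph{inner} if it has a zero in $\DD^d$. Call it \emph{toral} if it has no zero in $\DD^d$ and none in $(\CC\setminus\overline\DD)^d$. Every other $\pi$ becomes inner under the inversion in \eqref{eq:sym}.

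Suppose that $\pi$ is toral and that $P$ is a polynomial prime to $\pi$. For generic $\eta\in\TT^d$, the line $\CC\eta$ meets $\{\pi=0\}$ and misses the set $\{\pi=P=0\}$, which has codimension at least two. All zeros of $\pi$ on this line lie in $\TT^d$. Also, $\sum_jx_j\partial_j\pi$ is prime to $\pi$, since $\pi(0)\ne0$. Hence there is a point
\begin{equation}\label{eq:xi}
\xi\in\TT^d\quad\text{with}\quad\pi(\xi)=0,\quad P(\xi)\ne0,\quad\frac{d}{d\rho}\Big|_{\rho=1}\pi(\rho\xi)\ne0 .
\end{equation}
If $f:\DD^d\to\DD$ is holomorphic, then $(1-|f(\rho\xi)|)/(1-\rho)$ is bounded away from zero as $\rho\uparrow1$, by the Schwarz lemma. For such $f$ in $\Q(x)$, a suitable choice of $P$ now gives
\begin{equation}\label{eq:julia}
\ord_\pi f\ge0,\qquad0\le\ord_\pi(1-f)\le1 .
\end{equation}
For inner $\pi$ the same holds trivially, with $\ord_\pi(1-f)=0$. By \eqref{eq:M}, for inner or toral $\pi$,
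\begin{equation}\label{eq:superadd}
\ord_\pi M_w^{\pm1}=-\ord_\pi t_w\le0,\qquad\ord_\pi t_{uv}\ge\ord_\pi t_u+\ord_\pi t_v-1 .
\end{equation}

\begin{defn}
A \emph{place} is an inner or toral $\pi$ for which $\ord_\pi t_w$ is unbounded on legal words $w$. The set of places is denoted by $\Pi$.
\end{defn}

Let $D\in\Z[x]$ be a common denominator of the matrices $M_a$. Every place divides $D$, so $\Pi$ is finite. By Lemma~\ref{lem:scat}(3) and \eqref{eq:M}, it contains $x_1,\dots,x_d$. We write $\ord f=(\ord_\pi f)_{\pi\in\Pi}$, and use the subscript $1$ for the component at $\pi=x_1$. For such vectors, inequalities are understood componentwise and $|\cdot|$ is the maximum norm.

For each place, every long legal word contains a word $u$ with $\ord_\pi t_u\ge4$. By \eqref{eq:superadd}, there is $m_0$ such that $\ord t_w\ge2$ for all legal $w$ with $|w|\ge m_0$. Cutting into blocks gives
\begin{equation}\label{eq:linear}
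\ord t_w\ge\lfloor|w|/m_0\rfloor\qquad\text{for all legal }w.
\end{equation}

\begin{lem}\label{lem:degree}
If $g\in G_6$ and $\ord g\ge-N$ with $N\ge1$, then the entries of $g$ are quotients of polynomials of degree at most $CN$.
\end{lem}

\begin{proof}
At an inner or toral factor of $D$ which is not a place, the pole of $g$ has bounded order, by \eqref{eq:superadd}. By \eqref{eq:sym}, the poles of $g$ at all factors of $D$ then have order at most $CN$, and $g$ grows at most like $|x_j|^N$ as $x_j\to\infty$. So for some $n\le CN$, the entries of $D^ng$ are polynomials of degree at most $CN$.
\end{proof}

The zeros of a toral place lie outside $\DD^d$, but the reflection coefficients extend to some of them.

\begin{lem}\label{lem:extend}
There are a bounded connected open set $U\supset\DD^d$ and points $\xi_\pi\in U$, $\pi\in\Pi$, with $\pi(\xi_\pi)=0$ and $\nabla\pi(\xi_\pi)\ne0$, such that the functions $r_w,r'_w$ ($w$ legal) and $r^\pm_\omega$ ($\omega\in\Omega$) are holomorphic and uniformly bounded on $U$.
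\end{lem}

\begin{proof}
For inner $\pi$, take a regular zero $\xi_\pi\in\DD^d$. For toral $\pi$, consider the finitely many functions $r_u,r'_u,t_u,1-r'_ur_v$ with $|u|,|v|<2m_0$. Choose $\xi_\pi$ as in \eqref{eq:xi} so that each of them is either zero or a power of $\pi$ times a unit at $\xi_\pi$, and so that no other place vanishes at $\xi_\pi$.

Let $u,v$ be legal words with lengths in $[m_0,2m_0)$. On a small ball $U_\pi$ around $\xi_\pi$ we have $|t_u|\le C|\pi|^2$ and $|1-r'_ur_v|\ge c|\pi|$. After shrinking the ball, we get at its points with $\pi\ne0$ that
\[
|\zeta-r_v|\le|\pi|^2\quad\Longrightarrow\quad|\Phi^+_u(\zeta)-r_u|\le C|\pi|^3\le|\pi|^2 .
\]
Cut a long legal word $w$ into such blocks. By induction, $r_w$ is bounded on $U_\pi\setminus\{\pi=0\}$, uniformly in $w$, and hence is holomorphic on $U_\pi$. The same argument with $\Phi^-$ applies to $r'_w$. Take the balls to be disjoint and let $U$ be their union with $\DD^d$. By Vitali's theorem, the limits \eqref{eq:rpm} with $\zeta=0$ exist on $U$.
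\end{proof}

For $f$ meromorphic on $U$, let $\ord_\pi f$ be the exponent of $\pi$ in the germ of $f$ at $\xi_\pi$. This extends the previous definition, and $\ord_\pi f=\infty$ only if $f\equiv0$. The argument for \eqref{eq:julia} applies to every $f$ which is holomorphic on $U$ and maps $\DD^d$ to $\DD$. In particular, $0\le\ord\det B_\omega\le1$ and $\ord_1\det B_\omega=0$. Since $r^+_\omega=\Phi^+_{\omega[0,n)}(r^+_{\sft^n\omega})$, and similarly for $r^-_\omega$, the bound \eqref{eq:linear} gives
\begin{equation}\label{eq:local}
\begin{aligned}
\ord\big(r^+_\omega-r_{\omega[0,n)}\big)&\ge cn-C,\\
\ord(B_\omega-B_{\omega'})&\ge cn-C\qquad\text{if }\omega=\omega'\text{ on }[-n,n].
\end{aligned}
\end{equation}

Consider the additive cocycle $\tau(\omega,n)=\ord\lambda(\omega,n)\in\Z^\Pi$. By \eqref{eq:lambda} and \eqref{eq:local} it is locally constant in $\omega$, and for $n\ge0$ it satisfies $\tau(\omega,n)\ge-1$ and $\tau_1(\omega,n)\ge n$. By unique ergodicity there is $\theta\in\R^\Pi$, with $\theta_1\ge1$, such that
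\begin{equation}\label{eq:ue}
\tau(\omega,n)=n\theta+o(|n|)\qquad\text{uniformly in }\omega.
\end{equation}

\subsection{Comparing the places}

The next proposition says that vanishing to high order at one place forces vanishing to high order at all places. The \emph{size} of an integer polynomial is the larger of its degree and the logarithm of the sum of the moduli of its coefficients. By Gelfond's inequality \cite[sec.~1.6]{BG}, a factor of a nonzero polynomial of size at most $N$ has size at most $CN$.

\begin{prop}\label{prop:compare}
Let $N\ge1$, let $P\in\Z[x,y]$ have size at most $N$ and degree at most two in $y$, and let $f=P(x,r^+_\omega)$ with $\omega\in\Omega$. Then
\[
\ord_{\pi'}f\le C(N+\ord_\pi f)\qquad\text{for all }\pi,\pi'\in\Pi .
\]
\end{prop}

\begin{proof}
We may assume that $f\not\equiv0$. Put $j=\ord_\pi f$ and $j'=\ord_{\pi'}f$.

\step{Step 1: An upper bound.}
We have $|f|\le e^{CN}$ on $U$. Using $\pi'$ as a local coordinate, the Schwarz lemma gives $|f|\le e^{CN}2^{-j'}$ on a fixed neighborhood of $\xi_{\pi'}$. Hadamard's three circles theorem, applied along a fixed chain of balls in $U$, gives $|f|\le e^{CN-cj'}$ on a fixed neighborhood of $\xi_\pi$. By Cauchy's estimate,
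\begin{equation}\label{eq:upper}
|f/\pi^j|\le e^{C(N+j)-cj'}
\end{equation}
on a fixed neighborhood $O$ of $\xi_\pi$ in the hypersurface $\{\pi=0\}$.

\step{Step 2: A lower bound.}
By \eqref{eq:local}, there is $w=\omega[0,n)$ with $n\le C(j+1)$ and $\ord_\pi(r^+_\omega-r_w)>j$. The function $r_w$ is the quotient of two entries of $D^nM_w$, which are integer polynomials of size at most $Cn$. Hence $P(x,r_w)=\pi^jP_1/P_2$, where $P_1,P_2\in\Z[x]$ are prime to $\pi$ and have size at most $C(N+j)$. On $O$ we have $P_1=P_2\cdot f/\pi^j$, so $P_1$ also satisfies a bound of the form \eqref{eq:upper}.

Choose $l$ with $\partial_l\pi(\xi_\pi)\ne0$. Let $R$ be the resultant of $\pi$ and $P_1$ with respect to $x_l$, or let $R=P_1$ if $P_1$ does not involve $x_l$. Then $R$ is a nonzero integer polynomial in the other variables, of degree at most $C(N+j)$. We have $R=A_1\pi+A_2P_1$, where $|A_2|\le e^{C(N+j)}$ on $O$ by Hadamard's inequality for the minors of the Sylvester matrix. Therefore $|R|\le e^{C(N+j)-cj'}$ on the projection of $O$, which contains a fixed ball in $\CC^{d-1}$.

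A nonzero coefficient of $R$ of top degree has modulus at least one, and is unchanged by translation of the variables. Cauchy's estimate on this ball gives $1\le e^{C(N+j)-cj'}$, as required. When $d=1$, $R$ is a nonzero integer and the last inequality is immediate.
\end{proof}

\subsection{States and approximate symmetries}

\begin{defn}
A \emph{state} is a triple $s=(\omega,\omega',g)\in\Omega\times\Omega\times G$, where $G$ has the discrete topology. With $\tilde g=B_\omega^{-1}gB_{\omega'}$, put
\[
\nu(s)=\ord\tilde g_{11},\qquad\delta^+(s)=\ord\tilde g_{21},\qquad\delta^-(s)=\ord\tilde g_{12}.
\]
The state is \emph{exact} if $\tilde g$ is diagonal. Its \emph{shifts} are the states
\[
s[n,n']=\big(\sft^n\omega,\ \sft^{n'}\omega',\ M(\omega,n)^{-1}gM(\omega',n')\big),\qquad n,n'\in\Z .
\]
A shift is \emph{forward} if $n,n'\ge1$.
\end{defn}

Thus $\delta^\pm$ measures how closely $g$ carries the direction of $\psi^\pm_{\omega'}$ to that of $\psi^\pm_\omega$. Condition \eqref{eq:oracle} says that $\tilde g_{12}\equiv0$ if and only if $\tilde g_{21}\equiv0$. One may think of $\nu$ as the displacement between the two tilings, measured at all places.

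Shifts are homeomorphisms and preserve exactness. By \eqref{eq:frame},
\begin{align}
\nu(s[n,n'])&=\nu(s)+\tau(\omega,n)-\tau(\omega',n'),\label{eq:nu}\\
\delta^\pm(s[n,n'])&=\delta^\pm(s)\mp\big(\tau(\omega,n)+\tau(\omega',n')\big)+O(1),\label{eq:delta}
\end{align}
where the error is at most one in each component, and is zero at the place $x_1$. By \eqref{eq:local}, the conditions $\nu(s)=\nu_0$ and $\delta_1^-(s)\ge m$ define open and closed sets of states, for any $\nu_0\in\Z^\Pi$ and $m\in\Z$. Finally, since $|\ord\det\tilde g|\le1$,
\begin{equation}\label{eq:aligned}
\delta^\pm(s)\ge1\quad\Longrightarrow\quad|\ord\tilde g_{22}+\nu(s)|\le1\quad\text{and}\quad\ord g\ge-|\nu(s)|-2 .
\end{equation}

We first show that in a non-commutative family, a matrix which nearly fixes both directions $\psi_\omega^\pm$ ceases to do so after a bounded time, and at all places simultaneously.

\begin{lem}\label{lem:break}
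Suppose that the family is not commutative. There are a constant $C_*\ge1$ and numbers $T(N)$, $N=1,2,\dots$, with the following property. Let $s=(\omega,\omega,Q)$ with
\[
Q\in G_4\setminus\{\pm I\},\qquad|\nu(s)|\le N,\qquad\delta^\pm(s)\ge C_*N .
\]
Then there is $1\le n\le T(N)$ such that $0\le\delta^+(s[n,n])\le C_*N$.
\end{lem}

\begin{proof}
Let $C_1$ be a large constant. The constants $C$ below do not depend on it, and we will take $C_*\ge C_1$. Write $s[i,i]=(\sft^i\omega,\sft^i\omega,Q_i)$, so that $Q_i\in G_6$ is conjugate to $Q$. The matrices $\tilde Q_i$ are conjugate to each other by diagonal matrices, and so they all have the same diagonal.

Let $n\in[1,\infty]$ be the first time at which some component of $\delta^+(s[n,n])$ is less than $C_1N$. By \eqref{eq:delta}, for all finite $i$ with $0\le i\le n$,
\begin{equation}\label{eq:zone}
\delta^\pm(s[i,i])\ge C_1N-C\ge1 .
\end{equation}
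By \eqref{eq:aligned} and Lemma~\ref{lem:degree}, the entries of these $Q_i$ are quotients of polynomials of degree at most $CN$.

\step{Step 1: The time $n$ is bounded.}
Let $0\le i<j\le n$, and suppose that $\sft^i\omega$ and $\sft^j\omega$ agree on $[-m,m]$. Write $Q_i=B_{\sft^i\omega}\tilde Q_iB_{\sft^i\omega}^{-1}$, and likewise for $j$. If $m=m(N)$ is large enough, then \eqref{eq:local} and \eqref{eq:zone} give $\ord_1(Q_i-Q_j)\ge C_1N-C$. For large $C_1$ this exceeds the degrees involved, so $Q_i=Q_j$. In other words, $M_{\omega[i,j)}$ commutes with $Q_i$.

Fix a legal word $w$ of length $2m+1$, and let $w_0$ be its prefix of length $m$. Choose $T(N)$ so that every legal word of length $T(N)$ contains $uw$ for every return word $u$ of $w$. Suppose that $n>T(N)$. The matrix $Q_i$ is the same at the centers $i$ of all occurrences of $w$ in $\omega[0,n)$. It commutes with $M_{w_0}^{-1}M_uM_{w_0}$ for every return word $u$, since this is the transfer matrix between two such centers. The centralizer of a non-scalar $2\times2$ matrix is commutative. So the family is commutative, a contradiction. Hence $n\le T(N)$.

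\step{Step 2: Reducing the size of the coefficients.}
The coefficients of $Q_n$ may be too large for Proposition~\ref{prop:compare}, so we look for a proportional object with small coefficients. Multiply $(Q_n)_{11}-(Q_n)_{22}$, $(Q_n)_{12}$ and $(Q_n)_{21}$ by a common denominator $\Delta$. This gives a nonzero triple of polynomials $p=(p_0,p_1,p_2)$, where $p$ and $\Delta$ have degree at most some integer $N'$ with $1\le N'\le CN$. With $r^\pm=r^\pm_{\sft^n\omega}$, put
\[
f^+(p)=p_2-p_0r^+-p_1(r^+)^2,\qquad f^-(p)=p_1+p_0r^--p_2(r^-)^2 .
\]
These are the off-diagonal entries of $\tilde Q_n$, multiplied by $\Delta\det B_{\sft^n\omega}$.

Let $R=10dN'$. Call a triple $p'$ \emph{admissible} if the Taylor coefficients of $f^\pm(p')$ at $0$ vanish up to total degree $R+N'$. By \eqref{eq:zone} at the place $x_1$, the triple $p$ is admissible if $C_1$ is large. This fixes $C_1$.

For triples of degree at most $R$, admissibility is a linear system of $N_1=2\binom{R+N'+d}{d}$ equations in $N_2=3\binom{R+d}d$ unknowns, and
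\[
N_1/N_2\le\tfrac23(1+N'/R)^d\le\tfrac45 .
\]
The coefficients of the system have modulus at most one, and lie in $q^{-R-N'-2}\Z$ by Lemma~\ref{lem:scat}(2). Siegel's lemma \cite[sec.~2.9]{BG} says that $N_1$ equations in $N_2>N_1$ unknowns, with integer coefficients bounded by $Y\ge1$, have a nonzero integer solution bounded by $(N_2Y)^{N_1/(N_2-N_1)}$. We obtain a nonzero admissible integer triple $p'$ of degree at most $R$ and size at most $CN$.

An admissible triple of degree at most $R+N'$ whose first entry is zero must vanish, because $1-(r^+r^-)^2$ is nonzero at $0$. Hence $p_0\ne0$, $p_0'\ne0$ and $p'_0p-p_0p'=0$.

\step{Step 3: Passing to all places.}
We have $f^+(p')=(p'_0/p_0)f^+(p)$. So $\ord f^+(p')$ differs from $\delta^+(s[n,n])$ by at most $CN$ in every component. One component of the latter is less than $C_1N$. Proposition~\ref{prop:compare} now gives $\delta^+(s[n,n])\le C(C_1+1)N$, which determines $C_*$.
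\end{proof}

Such approximate symmetries arise from pairs of nearby exact states.

\begin{lem}\label{lem:quotient}
Let $s_j=(\omega_j,\omega_j',g_j)$, $j=1,2$, be exact states with $|\nu(s_j)|\le N$, where $N\ge1$. Suppose that $\omega_1=\omega_2$ and $\omega_1'=\omega'_2$ on $[-m,m]$, with $m\ge CN$. Then $s=(\omega_1,\omega_1,g_1g_2^{-1})$ satisfies
\[
\nu(s)=\nu(s_1)-\nu(s_2),\qquad\delta^\pm(s)\ge cm .
\]
\end{lem}

\begin{proof}
We have
\[
B_{\omega_1}^{-1}g_1g_2^{-1}B_{\omega_1}=\tilde g_1\big(B_{\omega_1'}^{-1}B_{\omega_2'}\big)\tilde g_2^{-1}\big(B_{\omega_2}^{-1}B_{\omega_1}\big).
\]
By \eqref{eq:local} and \eqref{eq:aligned}, this differs from the diagonal matrix $\tilde g_1\tilde g_2^{-1}$ by a matrix of order at least $cm-2N-C$. The claim follows after adjusting the constants.
\end{proof}

\subsection{Proving the rigidity result}

Let $\OO$ be the closure of the set of all shifts of all states $(\omega,\omega',I)$. It is invariant under shifts, and all its matrices lie in $G_2$. Let $\mathcal E$ be the set of exact states in $\OO$. The next proposition bounds the drift between two tilings.

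\begin{prop}\label{prop:trap}
Suppose that the family is not commutative. There is a finite set $\NN\subset\Z^\Pi$, containing $0$, such that:
\begin{enumerate}
\item every $s\in\mathcal E$ with $\nu(s)\in\NN$ has a forward shift with $\nu\in\NN$;
\item only finitely many matrices occur in the states $s\in\mathcal E$ with $\nu(s)\in\NN$.
\end{enumerate}
\end{prop}

\begin{proof}
Define the seminorm $h(\nu)=|\nu-(\nu_1/\theta_1)\theta|$, which vanishes on $\theta$, and write $h(s)=h(\nu(s))$. Fix an integer $C_2\ge1+2\max_\omega|\tau(\omega,1)|$. Fix an integer $A\ge C_*C_2+2$ such that $|\nu|\le C_*C_2$ implies $h(\nu)\le A-2$. Let $K$ be a large integer, to be chosen in Step 2 in terms of these constants only.

By \eqref{eq:B} and monotonicity of the number of words, there are arbitrarily large $N$ for which the number of legal words of length $2(K+1)N+1$ is at most $CKN$. We work with such an $N$. By \eqref{eq:ue} and \eqref{eq:nu}, there are $\varepsilon_N\to0$ such that
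\begin{equation}\label{eq:drift}
|h(s[n,n'])-h(s)|\le\varepsilon_NN\qquad\text{for }s\in\mathcal E,\quad|n|,|n'|\le2AN .
\end{equation}
Let $\mathcal E_N=\{s\in\mathcal E:|\nu(s)|\le AN\}$. Call $s\in\mathcal E_N$ \emph{resettable} if it has a forward shift with $|\nu|\le C_*C_2N$.

\step{Step 1: A coloring with boundedly many colors.}
Consider the undirected Rauzy graph whose vertices are the restrictions of the sequences $\omega\in\Omega$ to $[-(K+1)N,(K+1)N]$, with an edge between the restrictions of $\omega$ and $\sft\omega$. It is connected and has at most $CKN$ vertices. Take a maximal set of vertices at mutual distances greater than $N/2$. The balls of radius $N/4$ around them are disjoint. If there are at least two such balls, each has at least $N/4$ vertices. So the number of chosen vertices is bounded independently of $N$.

Assign to each $\omega$ a chosen vertex within distance $N/2$ of its restriction. If $\omega_1$ and $\omega_2$ are assigned the same vertex, then $\omega_1=\sft^i\omega_2$ on $[-KN,KN]$ for some $|i|\le N$. Color $s=(\omega,\omega',g)\in\mathcal E_N$ by the vertices assigned to $\omega$ and $\omega'$, together with the vector $\lfloor\nu(s)/N\rfloor$. The number of colors is at most some $K'$ independent of $N$.

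\step{Step 2: Two states of the same color.}
Let $s_1=(\omega_1,\omega_1',g_1)$ and $s_2$ have the same color. We claim that either $|h(s_1)-h(s_2)|\le\varepsilon_NN$, or $s_1$ is resettable.

There is a shift $s_3=s_2[i,i']$, with $|i|,|i'|\le N$, whose two sequences agree with those of $s_1$ on $[-KN,KN]$. It satisfies $|\nu(s_1)-\nu(s_3)|\le C_2N$. Let $g_3$ be its matrix, and put
\[
s=(\omega_1,\omega_1,g_1g_3^{-1}),\qquad s'=(\omega_1',\omega_1',g_3^{-1}g_1).
\]
For large $K$, Lemma~\ref{lem:quotient} gives $\nu(s)=\nu(s_1)-\nu(s_3)$ and $\delta^\pm(s)\ge cKN$. If $g_1=\pm g_3$, then $\nu(s_1)=\nu(s_3)$, and the first alternative holds by \eqref{eq:drift}.

Suppose that $g_1\ne\pm g_3$. For any $n,n'$, the matrix of $s'[n',n']$ is $g^{-1}Qg$, where $Q$ is the matrix of $s[n,n]$ and $g$ is the matrix of the exact state $s_1[n,n']$. Since $\tilde g$ is diagonal, we get $\nu(s')=\nu(s)$ and, by \eqref{eq:aligned},
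\begin{equation}\label{eq:conj}
\delta^\pm(s'[n',n'])=\delta^\pm(s[n,n])\pm2\nu(s_1[n,n'])+O(1),
\end{equation}
with error at most one. Taking $n=n'=0$ gives $\delta^\pm(s')\ge cKN-2AN-1$. We can therefore fix $K$ so that Lemma~\ref{lem:break} applies to both $s$ and $s'$, with $C_2N$ in place of $N$. It provides $n,n'\ge1$ for which all components of $\delta^+(s[n,n])$ and of $\delta^+(s'[n',n'])$ lie in $[0,C_*C_2N]$. By \eqref{eq:conj}, $|\nu(s_1[n,n'])|\le C_*C_2N$. So $s_1$ is resettable.

\step{Step 3: A level which cannot be crossed.}
By Step 2, the values of $h$ on the non-resettable states of $\mathcal E_N$ are covered by $K'$ intervals of length $\varepsilon_NN$. Take $N$ so large that $2K'\varepsilon_N<1$. Then there is $h_0\in[(A-2)N,(A-1)N]$ such that none of these values lies in $[h_0-\varepsilon_NN,h_0]$. Define
\[
\NN=\{\nu\in\Z^\Pi:\ |\nu|\le AN,\ h(\nu)\le h_0\}.
\]

Let $s\in\mathcal E$ with $\nu(s)\in\NN$. If $s$ is resettable, it has a forward shift with $\nu\in\NN$, by the choice of $A$. Otherwise $h(s)<h_0-\varepsilon_NN$. Increasing $n$ by one raises $\nu_1(s[n,n'])$ by an amount between $1$ and $C$, and increasing $n'$ by one lowers it by such an amount. Hence for large $N$ there are $n,n'\in[1,2AN]$ with $|\nu_1(s[n,n'])|\le C$. By \eqref{eq:drift} this shift has $h\le h_0$, and therefore $|\nu|\le h_0+C\le AN$. This proves (1).

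\step{Step 4: Finiteness.}
Suppose that (2) fails. By compactness of $\Omega\times\Omega$, for every $m$ there are $s_1,s_2\in\mathcal E$ with $\nu(s_1)=\nu(s_2)\in\NN$ and $g_1\ne\pm g_2$, whose sequences agree on $[-m,m]$. For large $m$, the state $s$ of Lemma~\ref{lem:quotient} has $\nu(s)=0$ and $\delta^\pm(s)\ge cm$. Lemma~\ref{lem:break}, with parameter $1$, and \eqref{eq:delta} give $\delta^+(s)\le C_*+CT(1)$. This is false for large $m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
Suppose that \eqref{eq:oracle} holds and that the family is not commutative. Take $\NN$ from Proposition~\ref{prop:trap}, and let $G'$ be the finite set of matrices in part (2). It contains $I$. The set
\[
\mathcal X=\{s=(\omega,\omega',g)\in\OO:\ g\in G',\ \nu(s)\in\NN\}
\]
is compact and is open in $\OO$. Let $\mathcal X'$ be the set of states in $\mathcal X$ which have a forward shift in $\mathcal X$. It is open in $\mathcal X$, and by Proposition~\ref{prop:trap} it contains all exact states of $\mathcal X$.

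The sets $\mathcal X_m=\{s\in\mathcal X:\delta^-_1(s)\ge m\}$ are compact and decreasing. By \eqref{eq:oracle}, their intersection consists of exact states. Hence $\mathcal X_m\subset\mathcal X'$ for some $m$. By \eqref{eq:delta}, a forward shift increases $\delta^-_1$, so every state in $\mathcal X_m$ has a forward shift in $\mathcal X_m$. This can be repeated indefinitely. If $\delta_1^+$ is finite, each repetition lowers it by at least two. But $\delta_1^+$ is bounded below on $\mathcal X$, because $G'$ is finite. Therefore $\delta_1^+=\infty$ on $\mathcal X_m$, and by \eqref{eq:oracle} all states in $\mathcal X_m$ are exact.

Fix $\omega\in\Omega$. For all $\omega'$ close to $\omega$, the state $(\omega,\omega',I)$ lies in $\mathcal X_m$, and so $B_{\omega'}=B_\omega$. Thus $B_\omega$ is locally constant, and it depends only on $\omega[-l,l)$ for some $l$. Let $w$ be a legal word of length $2l$. Then $B_{\sft^l\omega}$ is constant on $V_w$, and by \eqref{eq:frame} so is $B_\omega$. By Lemma~\ref{lem:const} the family is commutative, a contradiction.
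\end{proof}

\section{Dynamical characterization of the spectrum}\label{sec:dyn}

The material in this section is standard; compare \cite[thm.~3.3]{BS}. We include the argument to make clear that it needs no assumption on the tiles. Away from the poles of the $M_a$, define the \emph{Lyapunov exponent} and its zero set by
\begin{gather*}
L(k)=\lim_{n\to\infty}\frac1n\int_\Omega\log\|M(\omega,n)(k)\|\,d\mu(\omega),\\
\ZZ=\{k>0:\ k^2\notin\BB,\ L(k)=0\}.
\end{gather*}

By \cite[thm.~1]{DL}, for a locally constant $SL(2,\R)$ cocycle over a minimal subshift satisfying \eqref{eq:B}, the normalized logarithms of the norms converge to the Lyapunov exponent uniformly in $\omega$. This applies to $M(\omega,n)^{-1}$ for $k>0$ with $k^2\notin\BB$, since $SU(1,1)$ is conjugate to $SL(2,\R)$. If $L(k)>0$, the norms thus grow uniformly exponentially. The cocycle is then uniformly hyperbolic: it has a continuous invariant splitting into an exponentially contracted and an exponentially expanded line \cite[ch.~3]{DF}. The splitting persists and is holomorphic for nearby complex $k$, so $L$ is harmonic near such a point.

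\begin{prop}\label{prop:spectrum}
The set $\sigma(H_\omega)$ does not depend on $\omega\in\Omega$, and
\[
\sigma(H_\Omega)\setminus\BB=\{k^2:k\in\ZZ\}.
\]
Moreover, $\ZZ$ has no isolated points, and $0$ is a non-isolated point of $\sigma(H_\Omega)$.
\end{prop}

\begin{proof}
Let $\chi_n$ be smooth cutoffs which equal one on the tiles with index $|j|\le n$ and vanish on those with $|j|>n+1$. Take them constant near every vertex, with uniformly bounded first and second derivatives. These cutoffs show that compactly supported functions form a core for $H_\omega$. By minimality, a compactly supported Weyl sequence can be copied from $\Gamma_\omega$ to any $\Gamma_{\omega'}$. So the spectrum does not depend on $\omega$. The normalized $\chi_n$ form a Weyl sequence for $0$. Since $0$ is not an eigenvalue, it is not isolated.

Let $k>0$ with $k^2\notin\BB$, and let $\Psi_j\in\CC^2$ denote the amplitudes of a function at the first terminal of the $j$-th tile. If $f\ne0$ solves $-f''=k^2f$ on $\Gamma_\omega$, then its norm on that tile is comparable to $\|\Psi_j\|$. With $a_n=\sum_{|j|\le n}\|\Psi_j\|^2$, we get
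\[
\frac{\|(H_\omega-k^2)\chi_nf\|^2}{\|\chi_nf\|^2}\le C(k)\,\frac{a_{n+1}-a_n}{a_n}.
\]
If $L(k)=0$, then $a_n$ grows subexponentially. The right side tends to zero along a subsequence, so $k^2\in\sigma(H_\omega)$.

If $L(k)>0$, let $\varphi\in L^2(\Gamma_\omega)$. The equation $(H_\omega-k^2)f=\varphi$ reduces to $\Psi_j=M_{\omega(j)}\Psi_{j+1}+y_j$ with $(y_j)\in\ell^2$. The hyperbolic splitting gives an $\ell^2$ solution. So the self-adjoint operator $H_\omega-k^2$ is onto, and $k^2\notin\sigma(H_\omega)$.

Finally, suppose that $k_0$ is isolated in $\ZZ$. The function $L$ is subharmonic and bounded near $k_0$. For $k\in\CC_+$ near $k_0$, equations \eqref{eq:M} and \eqref{eq:lambda} give
\begin{equation}\label{eq:L}
L(k)=-\int_\Omega\log|\lambda(\omega,1)(k)|\,d\mu(\omega),
\end{equation}
and $L(\bar k)=L(k)$ by \eqref{eq:sym}. Hence $L$ is harmonic off the real axis. It is also harmonic at the real points $k\ne k_0$ near $k_0$, so the singularity at $k_0$ is removable. Since $L\ge0$ and $L(k_0)=0$, it vanishes near $k_0$, a contradiction.
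\end{proof}

\section{Proof of Theorem \ref{thm:main} and Corollary \ref{cor:letters}}\label{sec:proof}

\subsection{The oracle property}

The next theorem adapts results of Kotani \cite{Kot84} and Remling \cite{Rem} to our setting; compare \cite[thm.~4.1]{BS}. The first step of the proof is Kotani's, and the second follows the argument of Breimesser and Pearson \cite{BP} used in \cite{Rem}. For real $k$, we write $r^\pm_\omega(k)$ for the boundary values from $\CC_+$.

\begin{thm}\label{thm:kotani}
For every $\omega\in\Omega$, we have $r^-_\omega(k)=\overline{r^+_\omega(k)}$ for almost every $k\in\ZZ$.
\end{thm}

\begin{proof}
We first find one sequence for which $|r^+_\omega|<1$ almost everywhere on $\ZZ$, and then pass to the limits of its shifts.

\step{Step 1: The reflection is not total.}
Work in a small disc centered at a point of $\ZZ$, on which all $M_a$ are holomorphic. By Harnack's inequality, $1-\|\Sigma_a(k)\|^2\ge c'\im k$ in the upper half of the disc, with $c'>0$ depending on the disc. With $\lambda=\lambda(\omega,1)$, the matrix $\Sigma_{\omega(0)}$ maps $(1,\lambda r^+_{\sft\omega})^T$ to $(r^+_\omega,\lambda)^T$. Hence
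\[
|\lambda|^2\big(1-|r^+_{\sft\omega}|^2\big)\le1-|r^+_\omega|^2-c'\im k .
\]
Take logarithms and integrate. By \eqref{eq:L} and invariance of $\mu$,
\begin{equation}\label{eq:kot}
\int_\Omega\frac{d\mu(\omega)}{1-|r^+_\omega(k)|^2}\le\frac{2L(k)}{c'\im k}.
\end{equation}

The function $L$ is subharmonic in the disc and harmonic off the real axis. Locally it is thus the sum of a harmonic function and the logarithmic potential of a finite measure $\varrho$ on $\R$. For $k\in\ZZ$ this gives
\[
L(k+i\varepsilon)=\frac12\int\log\Big(1+\frac{\varepsilon^2}{(k-y)^2}\Big)d\varrho(y)+O(\varepsilon).
\]
The right side is $O(\varepsilon)$ wherever the Hardy--Littlewood maximal function of $\varrho$ is finite, that is, almost everywhere. Countably many such discs cover $\ZZ$. By \eqref{eq:kot}, Fatou's lemma and Fubini's theorem, there is $\omega\in\Omega$ with $|r^+_\omega|<1$ almost everywhere on $\ZZ$.

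\step{Step 2: Limits of shifts.}
Fix this $\omega$, and put $w_n=\omega[0,n)$. For $k\in\ZZ$ we have $M_{w_n}(k)\in SU(1,1)$, so $\Phi^-_{w_n}$ is a hyperbolic isometry of $\DD$. By \eqref{eq:sym} and \eqref{eq:frame},
\[
\overline{r^+_{\sft^n\omega}}=\Phi^-_{w_n}\big(\overline{r^+_\omega}\big)\qquad\text{almost everywhere on }\ZZ.
\]
Let $Y\subset\ZZ$ be bounded and measurable, and let $\varepsilon>0$. Up to a null set, split $Y$ into countably many sets $Y_j$ on which $\overline{r^+_\omega}$ is within hyperbolic distance $\varepsilon$ of a constant $\zeta_j\in\DD$. Then $|\overline{r^+_{\sft^n\omega}}-\Phi^-_{w_n}(\zeta_j)|\le\varepsilon$ on $Y_j$, for every $n$.

By \eqref{eq:rpm}, $\Phi^-_{w_n}(\zeta_j)-r^-_{\sft^n\omega}\to0$ locally uniformly on $\CC_+$. For uniformly bounded holomorphic functions, locally uniform convergence implies weak-$*$ convergence of the boundary values. Summing over $j$ and letting $\varepsilon\to0$, we obtain
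\[
\lim_{n\to\infty}\int_Y\big(r^-_{\sft^n\omega}-\overline{r^+_{\sft^n\omega}}\big)\,dk=0 .
\]
By minimality, any $\omega'\in\Omega$ is the limit of $\sft^n\omega$ along some sequence $n\to\infty$. Weak-$*$ convergence gives $\int_Y(r^-_{\omega'}-\overline{r^+_{\omega'}})\,dk=0$. Since $Y$ is arbitrary, the theorem follows.
\end{proof}

\begin{cor}[Oracle property]\label{cor:oracle}
If $\ZZ$ has positive Lebesgue measure, then \eqref{eq:oracle} holds.
\end{cor}

\begin{proof}
Almost everywhere on $\ZZ$ we have $\psi^+=J\overline{\psi^-}$ for both $\omega$ and $\omega'$, and $gJ=J\bar g$. So the two determinants in \eqref{eq:oracle} have the same modulus there. After multiplication by a denominator of $g$, both are bounded holomorphic functions of $k\in\CC_+$. If one vanishes identically, the other has zero boundary values on a set of positive measure. It then vanishes on $\CC_+$, and hence on $\DD^d$.
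\end{proof}

\subsection{The dichotomy}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Independence of $\omega$ is part of Proposition~\ref{prop:spectrum}.

(1) If the family is not commutative, then $\ZZ$ has measure zero, by Corollary~\ref{cor:oracle} and Theorem~\ref{thm:rigid}. By Proposition~\ref{prop:spectrum}, the closed set $\sigma(H_\Omega)$ has measure zero, and so it is nowhere dense. Its isolated points are eigenvalues, and they lie in $\BB$ by the same proposition. Since $\BB$ is discrete, removing them creates no new isolated points. The remaining closed set contains $0$, so it is a generalized Cantor set.

(2) Suppose that the matrices of the return words of $w$ commute. Fix one return word $u$ and put $\Delta(k)=\tr M_u(k)$. By Lemma~\ref{lem:const}, $\psi^+=\psi^+_\omega$ is the same for all $\omega\in V_w$. For $k\in\CC_+$ away from the poles, it is an eigenvector of $M_v$ for every return word $v$. The eigenvalue $\rho$ satisfies $|\rho|>1$, because $\rho^{-2}$ is the derivative of the contraction $\Phi^+_v$ at its fixed point. In particular, $\Delta(k)\notin[-2,2]$ for non-real $k$.

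In the coordinates $(f,\partial f)$, the transfer matrix is even in $k$, holomorphic at $k=0$, and unipotent there. So $\Delta$ is even and nonconstant, with $\Delta(0)=2$. By the open mapping theorem it takes values in $(-2,2)$ arbitrarily close to $k=0$, and it can do so only for real $k$. Hence $|\Delta(k)|<2$ for all small real $k\ne0$.

Now let $k>0$ with $k^2\notin\BB$. If $|\Delta(k)|<2$, then the matrices of all return words lie in the centralizer of the elliptic matrix $M_u(k)$ in $SU(1,1)$. This group is compact, so $L(k)=0$. If $|\Delta(k)|>2$, then the expanding direction of $M_u(k)$ is the limit of the directions of $\psi^+(k+i\varepsilon)$. It is therefore an eigendirection of $M_v(k)$ for every return word $v$, with eigenvalue of modulus at least one. Since $uw$ occurs with bounded gaps, $L(k)>0$. The set where $|\Delta|=2$ is discrete, and Proposition~\ref{prop:spectrum} completes the proof.
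\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:letters}]
If all $M_a$ commute, the family is commutative. By Theorem~\ref{thm:main}, it suffices to prove the converse in both cases.

(1) Let $\A=\{a,b\}$ and suppose that $M_aM_b\not\equiv M_bM_a$. Let $\zeta_a^\pm,\zeta_b^\pm:\DD^d\to\DD$ be the fixed points of $\Phi^\pm_a,\Phi_b^\pm$. They describe the eigendirections of the two matrices, so $\zeta^+_a\ne\zeta^+_b$ or $\zeta_a^-\ne\zeta^-_b$. By left-right symmetry we may assume the former. Put $j=\ord_1(\zeta^+_a-\zeta^+_b)<\infty$. The identity
\[
\Phi_a^+(\zeta)-\Phi_a^+(\zeta')=\frac{t_a^2(\zeta-\zeta')}{(1-r'_a\zeta)(1-r'_a\zeta')}
\]
and its analogue for $b$ show that both maps are injective on holomorphic functions $\DD^d\to\DD$, and that they raise $\ord_1$ of differences by at least two. So both preserve the set of functions congruent to $\zeta_a^+$, equivalently to $\zeta^+_b$, modulo $x_1^j$. By \eqref{eq:rpm}, every $r^+_\omega$ lies in this set, and therefore
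\[
\ord_1\big(r^+_\omega-\zeta^+_{\omega(0)}\big)\ge j+2 .
\]
Thus $r^+_\omega$ determines $\omega(0)$, then $r^+_{\sft\omega}$, and inductively the whole right half of $\omega$.

If the family were commutative, Lemma~\ref{lem:const} would give a cylinder in which all sequences have the same right half. Since orbits return to this cylinder, that half would be periodic. This contradicts the aperiodicity of $\Omega$.

(2) If $\Omega$ is minimal and all its extension graphs are connected, then the return words of any legal word generate the free group on $\A$ \cite[thm.~4.7]{Tree}. Their matrices therefore generate $G$. If they commute, so do all $M_a$.
\end{proof}

\section{Detailed example -- a transparent tile}\label{sec:example}

Some families are commutative for an evident reason: the sequences can be cut into blocks which all have the same transfer matrix, or all tiles are intervals. We now show that there are other commutative families, even with equilateral tiles.

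All edges in this section have length one. The tile $T_a$ has vertices $v_1,p_1,p_2,v_2$. It has single edges $v_1v_2$ and $p_1p_2$, and double edges $v_1p_1$ and $p_2v_2$. The tile $T_b$ consists of three parallel edges between $v_1$ and $v_2$.

\begin{prop}\label{prop:example}
The matrices $M_a$ and $M_b$ commute, and $M_w=M_{w'}$ if and only if $w'$ is a rearrangement of $w$. For every $\omega\in\{a,b\}^\Z$, we have $m^\pm_\omega=3ik$ and $\sigma(H_\omega)=[0,\infty)$.
\end{prop}

\begin{proof}
Put $\kappa=\cos k$. The outgoing derivative of a solution at a vertex $v$, along an edge to $v'$, is $k(f(v')-\kappa f(v))/\sin k$. Consider the solutions $f_+$ and $f_-$ on $T_a$ which are even and odd under the reflection exchanging the terminals, with $f_\pm(v_1)=1$. The Kirchhoff condition at $p_1$ gives $f_\pm(p_1)=2/(3\kappa\mp1)$. Hence
\begin{align*}
\partial f_+(v_1)&=\frac k{\sin k}\Big(1+\frac4{3\kappa-1}-3\kappa\Big)=3k\tan\frac k2\cdot\frac{3\kappa+1}{3\kappa-1},\\
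\partial f_-(v_1)&=\frac k{\sin k}\Big(-1+\frac4{3\kappa+1}-3\kappa\Big)=-3k\cot\frac k2\cdot\frac{3\kappa-1}{3\kappa+1}.
\end{align*}
These values are $3k\tan(\phi/2)$ and $-3k\cot(\phi/2)$, where
\[
e^{i\phi}=x\,\frac{3x^2+1}{x^2+3},\qquad x=e^{ik}.
\]
Three parallel edges of length $\phi/k$ give the same values. Therefore the data $(f,\partial f)=(1,\pm3ik)$ are multiplied by $e^{\pm i\phi}$ across $T_a$, and by $e^{\pm ik}$ across $T_b$. So $M_a$ and $M_b$ commute, and $m^\pm_\omega=3ik$. The functions $e^{i\phi}$ and $x$ are multiplicatively independent, so $M_w$ determines the number of occurrences of each letter in $w$.

For $k>0$ with $k^2\notin\BB$ we have $|e^{i\phi}|=1$, and all solutions on $\Gamma_\omega$ are bounded. The cutoff argument in Proposition~\ref{prop:spectrum} gives $k^2\in\sigma(H_\omega)$. Since the spectrum is closed, it equals $[0,\infty)$.
\end{proof}

Now let $\Omega$ be Sturmian. Its letter frequencies are irrational, so by Proposition~\ref{prop:example} no $\omega\in\Omega$ can be cut into blocks with a common transfer matrix. Nevertheless the spectrum has no gaps. If one of the three edges of $T_b$ is deleted, the eigenvectors for this tile become $(1,\pm2ik)$, and the two matrices no longer commute. By Corollary~\ref{cor:letters}, the spectrum then has Lebesgue measure zero. Neither pair of tiles satisfies \cite[assumption~1.5]{BS}.

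\end{document}
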